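\documentclass{amsart}
\usepackage[a4paper,margin=2.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\DeclareMathOperator{\ach}{CH}
\DeclareMathOperator{\ch}{\underline{CH}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\cl}{cl}
\newcommand{\ot}{\otimes}
\newcommand{\Z}{\mathbb Z}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Decompositions of Chow rings of matroids along arbitrary separations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Given any loopless matroid and any partition of its ground set into two parts, we decompose the Chow ring into indecomposable modules over the tensor product of the Chow rings of the two restrictions. We do the same for the augmented Chow ring. Such decompositions were known for direct sums and when one part is a single element. Ours hold over $\Z$, and their summands, which need not be cyclic, stay indecomposable over every field. The result extends to direct sums of any number of matroids, but fails for general partitions into three parts.
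\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a loopless matroid on $E=E_1\sqcup E_2$. Write $M^S$ for the restriction to $S$ and $M_F$ for the contraction by $F$. There are natural homomorphisms of Chow rings and of augmented Chow rings
\[
\iota:\ch(M^{E_1})\ot\ch(M^{E_2})\to\ch(M),\qquad
\tilde\iota:\ach(M^{E_1})\ot\ach(M^{E_2})\to\ach(M).
\]
We study the targets as modules over the sources. The interaction of the two parts is measured by the connectivity
\[ \lambda(M)=\rk E_1+\rk E_2-\rk E. \]
We call $M$ \emph{one-sided} if one part is empty, \emph{split} if both parts are nonempty and $\lambda(M)=0$, and \emph{mixed} if $\lambda(M)>0$. Minors inherit the partition, so these words apply to them too. Let $B(M)$ be the image of $\iota$. A split matroid is the direct sum of its two restrictions, and in that case $B(M)\simeq\ch(M^{E_1})\ot\ch(M^{E_2})$.

The case $|E_2|=1$ is the semi-small decomposition of Braden, Huh, Matherne, Proudfoot and Wang \cite{ssd}. Pielasa settled the split case, for both rings. For $\ch(M)$ his result reads as follows.

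\begin{prop}[{\cite[Theorems 1.2 and 1.3]{Pie}}]\label{pielasa}
Let $M$ be split. With rational coefficients, $\ch(M)$ is isomorphic to the direct sum of $B(M)\oplus B(M)[-1]$ with either one of
\[
\bigoplus_{M^F\text{ split}}B(M^F)\ot\ch(M_F)[-1],\qquad
\bigoplus_{M_G\text{ split}}\ch(M^G)\ot B(M_G)[-1],
\]
where $F$ and $G$ range over nonempty proper flats.
\end{prop}

In both known cases $\iota$ is injective and the indecomposable summands are cyclic. Neither property holds in general. The decomposition theorem of Amini, Huh and Larson \cite{AHL} shows that the indecomposable summands over $\mathbb R$ always satisfy the K\"ahler package, but it does not say what they are or how often they occur. We determine the summands and their multiplicities for every $M$ and every partition into two parts. All rings have integer coefficients unless stated otherwise.

\subsection{Main results}
A nonempty proper flat $F$ is \emph{lower} if $M^F$ is split. It is \emph{upper} if $M_F$ is split and $M^F$ is not. Let $\varphi^F:\ch(M)\to\ch(M^F)\ot\ch(M_F)$ be the pullback.

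\begin{definition}
If $\lambda(M)\le1$, put $I(M)=B(M)$. If $\lambda(M)\ge2$, let $I(M)$ be the subring of all $a\in\ch(M)$ such that
\[
\varphi^F(a)\in B(M^F)\ot\ch(M_F)\quad\text{and}\quad\varphi^G(a)\in\ch(M^G)\ot B(M_G)
\]
for every lower flat $F$ and every upper flat $G$.
\end{definition}

We call $M$ \emph{nearly split} if $E_1,E_2$ are nonempty flats and $\lambda(M)\le1$. We then put $M'=M_{E_2}\oplus M_{E_1}$. This is a split matroid on $E$, equal to $M$ when $M$ is split.

The \emph{steps} of a flag of flats $F_0\subsetneq\dots\subsetneq F_n$ are the minors $N_j=M^{F_j}_{F_{j-1}}$. The flag is \emph{admissible} if $F_0=\emptyset$, $F_n=E$, and
\begin{itemize}
\item at most one step is not split;
\item if $N_j$ is one-sided and $j<n$, then $M^{F_{j+1}}_{F_{j-1}}$ is mixed.
\end{itemize}

\begin{theorem}\label{main}
For every loopless matroid $M$ on a nonempty set $E_1\sqcup E_2$, there is an isomorphism of graded $\ch(M^{E_1})\ot\ch(M^{E_2})$-modules
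\begin{equation}\label{eqmain}
\ch(M)\simeq\bigoplus I(N_1)\ot\dots\ot I(N_n)[1-n]\ \oplus\ \bigoplus B(N_1')\ot\dots\ot B(N_n')[-n].
\end{equation}
The first sum is over all admissible flags. The second is over the admissible flags all of whose steps are nearly split. Every summand is indecomposable after tensoring with any field.
\end{theorem}

For the augmented ring, let $\tilde I(M)$ be the subring of all $a\in\ach(M)$ such that $\varphi^G(a)\in\ach(M^G)\ot B(M_G)$ whenever $G$ is a proper flat, possibly empty, with $M_G$ split.

\begin{theorem}\label{mainaug}
For every loopless matroid $M$ on $E_1\sqcup E_2$, there is an isomorphism of graded $\ach(M^{E_1})\ot\ach(M^{E_2})$-modules
\begin{equation}\label{eqaug}
\ach(M)\simeq\bigoplus\tilde I(M^{F_0})\ot B(N_1)\ot\dots\ot B(N_n)[-n].
\end{equation}
The sum is over the flags $F_0\subsetneq\dots\subsetneq F_n=E$, $n\ge0$, all of whose steps are split. Every summand is indecomposable after tensoring with any field.
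\end{theorem}

For split $M$ these theorems give integral forms of \cite[Corollary 1.6 and Theorem 1.7]{Pie}. The rings $I(M)$ and $\tilde I(M)$ have explicit Hilbert series. Let $H(N)$ and $\tilde H(N)$ be the Hilbert series of $\ch(N)$ and $\ach(N)$ in the variable $q$. For split $N$, let $b(N)$ be the product of the series $H$ of its two summands.

\begin{corollary}\label{hilb}
If $\lambda(M)\ge2$, the Hilbert series of $I(M)$ is
\[
H(M)-q\sum_F b(M^F)H(M_F)-q\sum_G H(M^G)b(M_G)+q^2\sum_{F\subsetneq G}b(M^F)H(M_F^G)b(M_G),
\]
where $F$ is lower and $G$ is upper. For any $M$, the Hilbert series of $\tilde I(M)$ is
\[ \tilde H(M)-q\sum_{M_G\text{ split}}\tilde H(M^G)\,b(M_G). \]
Over $\mathbb R$ these rings satisfy hard Lefschetz and the Hodge--Riemann relations, so both polynomials are palindromic and unimodal.
\end{corollary}

\begin{remark}
Take $M=U_{4,6}$ with parts of size three. There are $27$ lower flats and no upper flats, and $I(M)$ has Hilbert series $1+9q+9q^2+q^3$. Since $B(M)$ has rank $8$ in degree one, the indecomposable module $I(M)$ is not cyclic.
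\end{remark}

Iterating Theorem \ref{main} gives two extensions.

\begin{corollary}\label{subsets}
Let $S_1,S_2\subseteq E$ be any nonempty subsets, which may overlap and need not cover $E$. As a module over $\ch(M^{S_1})\ot\ch(M^{S_2})$, the ring $\ch(M)$ is a direct sum of shifted tensor products of modules $I(N)$. Each of these summands is indecomposable over every field.
\end{corollary}

\begin{corollary}\label{many}
Let $M=M_1\oplus\dots\oplus M_k$, with $M_i$ on $E_i$. Then
\[
\ch(M)\simeq\bigoplus\ch(N_1)\ot\dots\ot\ch(N_n)[-\operatorname{des}(w)]
\]
as a module over $\bigotimes_i\ch(M_i)$. The sum is over the flags $\emptyset=F_0\subsetneq\dots\subsetneq F_n=E$ such that $F_j\setminus F_{j-1}\subseteq E_{w_j}$ for a word $w$ with no two adjacent letters equal. Here $\operatorname{des}(w)=\#\{j:w_j>w_{j+1}\}$.
\end{corollary}

Such words are called Smirnov words; see \cite{BV} for an earlier link with Chow polynomials.

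It is natural to ask for a result covering every matroid and any number of parts. The integral statement already fails for three parts. For augmented rings this is shown by the example of $U_{2,3}$ in \cite[Section 1.1]{parity}, which we adapt to Chow rings.

\begin{prop}\label{three}
There is a matroid $M$ on $E_1\sqcup E_2\sqcup E_3$ such that the $\bigotimes_i\ch(M^{E_i})$-module $\ch(M)$ has no decomposition whose summands are indecomposable over both $\mathbb Q$ and $\mathbb F_2$.
\end{prop}

We do not treat general partitions into three or more parts over $\mathbb Q$. For the augmented ring and the partition into singletons, that problem leads to the intersection cohomology of a matroid \cite{singular}.

In Section \ref{secmaps} we split off explicit submodules using the Poincar\'e pairing. This method comes from \cite{ssd,Pie}, and the use of their orthogonal complement as the main summand follows \cite{singular}. In Section \ref{secind} we show that the complement is generated below the middle degree. We then deduce that it is indecomposable, by induction along the principal truncations studied in \cite{BES}.

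\section{Preliminaries}

\subsection{Chow rings and simplicial generators}
We refer to \cite{Oxley} for matroid theory. The connectivity $\lambda$ does not increase under taking minors \cite[Section 8.2]{Oxley}. In particular, a minor of a split matroid is split or one-sided. Throughout, $r$ is the rank of $M$ and $r_i=\rk E_i$.

The ring $\ch(M)$ has a generator $x_F$ for each nonempty proper flat. Its relations say that $x_Fx_G=0$ for incomparable $F,G$, and that $\alpha=\sum_{F\ni e}x_F$ does not depend on $e\in E$. Then $\beta=\sum_{F\not\ni e}x_F$ does not depend on $e$ either.

The ring $\ach(M)$ has a generator $x_F$ for each proper flat. With $y_e=\sum_{F\not\ni e}x_F$, its relations are $x_Fx_G=0$ for incomparable $F,G$ and $y_ex_F=0$ for $e\notin F$. In this ring we put $\alpha=\sum_Fx_F$. For augmented rings we allow loops. They lie in every flat, so deleting them does not change the ring.

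In either ring, for nonempty $S\subseteq E$, put
\[ h_S=\alpha-\sum_{F\supseteq S}x_F. \]
This class depends only on the closure of $S$. It vanishes in $\ch(M)$ if $\rk S=1$. The next facts come from \cite{FY,AHK,BES,ssd,EL}. Proofs over $\Z$ are collected in \cite[Theorems 1.2 and 1.4]{Lar}.

\begin{prop}\label{basic}
Let $A$ be $\ch(M)$ or $\ach(M)$, and let $\epsilon$ be $1$ or $0$ respectively.
\begin{enumerate}
\item $A$ is a free abelian group of finite rank, spanned by the monomials $h_{G_1}^{a_1}\cdots h_{G_n}^{a_n}$ for chains of nonempty flats. The relations $(h_S-h_{S\cup T})(h_T-h_{S\cup T})=0$ hold.
\item There is an isomorphism $\deg:A^{r-\epsilon}\to\Z$. The degree of $h_{S_1}\cdots h_{S_{r-\epsilon}}$ is $1$ if $\rk\bigcup_{j\in J}S_j\ge|J|+\epsilon$ for all nonempty $J$, and is $0$ otherwise.
\item Extend $\deg$ by zero to the other degrees. The pairing $(a,c)=\deg(ac)$ is unimodular.
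\end{enumerate}
\end{prop}

The maps $\iota$ and $\tilde\iota$ send the generator $x_K$ of the $i$th factor to $\sum_{F\cap E_i=K}x_F$. A factor with $E_i=\emptyset$ is omitted. These maps send $h_S$ to $h_S$. Call a nonempty set \emph{one-sided} if it lies in $E_1$ or in $E_2$. Then $B(M)$ is the subring generated by the $h_S$ with $S$ one-sided.

\subsection{Pullbacks, pushforwards and quotients}
We recall the following from \cite[Section 2.6]{ssd}. The formulas there hold over $\Z$ because the rings are torsion-free. For a nonempty proper flat $F$, the pullback $\varphi^F$ is a surjective ring homomorphism. It kills $x_G$ for $G$ incomparable with $F$, and
\[
\varphi^F(x_G)=\begin{cases}x_G\ot1&G\subsetneq F,\\-\alpha\ot1-1\ot\beta&G=F,\\1\ot x_{G\setminus F}&G\supsetneq F,\end{cases}
\qquad
\varphi^F(h_S)=\begin{cases}h_S\ot1&S\subseteq F,\\1\ot h_{S\setminus F}&S\not\subseteq F.\end{cases}
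\]
Thus $\varphi^F(\alpha)=1\ot\alpha$, $\varphi^F(\beta)=\beta\ot1$, and $\varphi^F(B(M))=B(M^F)\ot B(M_F)$. The pushforward $\psi^F$ is determined by $\psi^F\varphi^F(a)=x_Fa$, and it preserves $\deg$. Hence
\begin{equation}\label{pair}
(a,\psi^Fu)=\deg(\varphi^F(a)u),\qquad(\psi^Fu,\psi^Fv)=-\deg\bigl(uv(\alpha\ot1+1\ot\beta)\bigr).
\end{equation}
For $F\subsetneq G$, evaluation on images of pullbacks gives
\begin{equation}\label{comm}
\begin{gathered}
\varphi^G\psi^F=(\psi^F\ot1)(1\ot\varphi^{G\setminus F}),\qquad
\varphi^F\psi^G=(1\ot\psi^{G\setminus F})(\varphi^F\ot1),\\
\psi^G(\psi^F\ot1)=\psi^F(1\ot\psi^{G\setminus F}).
\end{gathered}
\end{equation}
For every proper flat $F$ there are also augmented maps $\varphi^F:\ach(M)\to\ach(M^F)\ot\ch(M_F)$ and $\psi^F$. They satisfy the same displayed formulas.

Let $T$ be a quotient of $M$, that is, a matroid on $E$ whose flats are flats of $M$. For nonaugmented rings assume that $T$ is loopless. The presentations give a surjection $\rho$ from the ring of $M$ to the ring of $T$. It sends $x_F$ to $x_F$ if $F$ is a flat of $T$, and to $0$ otherwise. We have $\rho(h_S)=h_S$, so $\rho$ commutes with pullback at flats of $T$. Consequently
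\begin{equation}\label{rhopsi}
\rho\psi^F=\psi^F(\rho\ot\rho)\ \text{ if $F$ is a flat of $T$},\qquad\rho\psi^F=0\ \text{ otherwise}.
\end{equation}

For a set $S$ of positive rank, the \emph{principal truncation} $T=T_SM$ is the quotient with $\rk_TX=\min(\rk X,\rk(X\cup S)-1)$. It is loopless if $M$ is loopless and $\rk S\ge2$. Applying Proposition \ref{basic}(2) to monomials gives, for either ring, the formula
\begin{equation}\label{trunc}
\deg_T\rho(a)=\deg_M(h_Sa),
\end{equation}
which goes back to \cite{BES}.

\begin{lemma}\label{type}
Let $S$ be one-sided of positive rank, let $T=T_SM$, and let $F$ be a proper flat of $T$. Then $T_F$ and $M_F$ have the same type (one-sided, split or mixed). If $T$ is loopless, the same holds for $T$ and $M$, and for $T^F$ and $M^F$.
\end{lemma}
\begin{proof}
Say $S\subseteq E_1$. Suppose that $\rk S\ge2$. If $S\not\subseteq\cl E_2$, then $\lambda(T)=\lambda(M)$. Otherwise $\lambda(T)=\lambda(M)-1$, and submodularity gives $\lambda(M)\ge\rk S\ge2$. So truncation at a one-sided set of rank at least two preserves the type.

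If $S\subseteq F$, then $T^F=T_S(M^F)$ and $T_F=M_F$. Otherwise $T^F=M^F$ and $T_F=T_{S\setminus F}(M_F)$. In that case $S\setminus F$ has rank at least two in $M_F$, because $T_F$ is loopless.
\end{proof}

\subsection{Notation}
Let $R=R_E$ be the polynomial ring over $\Z$ with a variable $t_S$ of degree one for each one-sided $S$. It acts through $t_S\mapsto h_S$ on the rings of every matroid on $E$. It surjects onto the sources of $\iota$ and $\tilde\iota$, so it suffices to prove the theorems for $R$. A \emph{module} is a graded $R$-module, and $X[-1]$ is $X$ with degrees raised by one.

A tensor product of an $R_F$-module and an $R_{E\setminus F}$-module is a module through the surjection $R_E\to R_F\ot R_{E\setminus F}$ given by the formula for $\varphi^F(h_S)$. Iteration defines the module structures in \eqref{eqmain} and \eqref{eqaug}. The maps $\varphi^F$, $\psi^F$ and $\rho$ are $R$-linear.

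Orthogonal complements are taken for the Poincar\'e pairing. If the pairing pulls back to a unimodular form along a module map $u:X\to A$, then $u$ is injective and $A=u(X)\oplus u(X)^\perp$ as modules.

Let $X$ be a nonzero module that is free of finite rank over $\Z$. We call $X$ \emph{rigid} if, for every field $\Bbbk$, every homogeneous endomorphism of $X\ot\Bbbk$ of degree at most $0$ is a scalar. Rigid modules are indecomposable over every field, and cyclic ones are rigid. Tensor products of rigid modules are rigid. Indeed, over a field, the endomorphism algebra of an external tensor product of finite-dimensional modules is the tensor product of their endomorphism algebras.

\section{Construction of the summands}\label{secmaps}

In this section we construct the isomorphisms \eqref{eqmain} and \eqref{eqaug}. For now, $I(M)$ is replaced by a module $K(M)$ defined as an orthogonal complement. We prove that $K(M)=I(M)$ in Section \ref{secind}.

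\begin{lemma}\label{split}
Let $M$ be split. Then $\iota$ is injective. Let $\int:B(M)\to\Z$ be the product of the degree maps of the two factors. For $c\in B(M)$ we have $\deg c=0$ and
\[ \deg(\alpha c)=\deg(\beta c)=\deg(x_{E_1}c)=\deg(x_{E_2}c)=\textstyle\int c. \]
Moreover, $\deg(h_Sc)$ is $0$ if $S$ is one-sided, and is $\int c$ otherwise.
\end{lemma}
\begin{proof}
Checking on the $h_S$ shows that $\varphi^{E_1}\iota$ is the identity. This gives injectivity and $\deg(x_{E_1}c)=\int c$, and the same argument applies to $E_2$. Since $B(M)$ vanishes above degree $r-2$, we have $\deg c=0$. For any other nonempty proper flat $F$, one of $M^F,M_F$ is split, so $\deg(x_Fc)=\deg\varphi^F(c)=0$. Now expand $\alpha$, $\beta$ and $h_S$ in the $x_F$.
\end{proof}

\begin{definition}
For nonempty proper flats $F,G$ of any $M$, with $M^F$ and $M_G$ split, put
\[
L_F=\psi^F\bigl(B(M^F)\ot\ch(M_F)\bigr),\qquad U_G=\psi^G\bigl(\ch(M^G)\ot B(M_G)\bigr).
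\]
For a proper flat $G$, possibly empty, with $M_G$ split, put $\tilde U_G=\psi^G(\ach(M^G)\ot B(M_G))$. We write $L_F(M)$ or $U_G(M)$ when the matroid needs to be named.
\end{definition}

The next lemma extends computations made for direct sums in \cite[Section 3]{Pie}.

\begin{lemma}\label{orth}
The pairing pulls back to a unimodular form on each of these three tensor products. The $L_F$ are pairwise orthogonal, and orthogonal to $B(M)+\alpha B(M)$. The $U_G$ are pairwise orthogonal, and orthogonal to $B(M)+\beta B(M)$. The $\tilde U_G$ are pairwise orthogonal.
\end{lemma}
\begin{proof}
By \eqref{pair} and Lemma \ref{split}, the form is $-(\int\ot\deg)(uv)$ for $L_F$. It is $-(\deg\ot\int)(uv)$ for $U_G$ and $\tilde U_G$. These forms are unimodular.

Since $\deg$ vanishes on $B(M^F)$, an element $a$ is orthogonal to $L_F$ whenever $\varphi^F(a)\in B(M^F)\ot\ch(M_F)$. This holds for $a\in B(M)+\alpha B(M)$. By \eqref{comm} it also holds for $a\in L_{F'}$ with $F'\supsetneq F$. Submodules indexed by incomparable flats have product zero. For $U_G$ and $\tilde U_G$, exchange the two tensor factors and use flats $G'\subsetneq G$.
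\end{proof}

Put $J(M)=(\sum_FL_F)^\perp$. By Lemma \ref{orth}, the pairing is unimodular on $J(M)$, and
\begin{equation}\label{rec1}
\ch(M)\simeq J(M)\oplus\bigoplus_{F\text{ lower}}B(M^F)\ot\ch(M_F)[-1].
\end{equation}
If $M$ is one-sided, then $J(M)=\ch(M)=B(M)$.

\begin{lemma}\label{perp}
Let $M$ be split and $B=B(M)$. Then $J(M)=B\oplus\alpha B\simeq B\oplus B[-1]$, and
\[
B^\perp=B+\sum_FL_F=B+\sum_GU_G,\qquad B^{\perp\perp}=B,\qquad\ch(M)=B^\perp+x_{E_2}B.
\]
\end{lemma}
\begin{proof}
Pull the pairing back along $(c,c')\mapsto c+\alpha c'$. By Lemma \ref{split}, the resulting form on $B\oplus B[-1]$ has a zero diagonal block and unimodular off-diagonal blocks. It is therefore unimodular, and $B\oplus\alpha B$ is a direct summand of $J(M)$. The two have equal rank by \eqref{rec1} and Proposition \ref{pielasa}, so they coincide. In the same way $(\sum_GU_G)^\perp=B\oplus\beta B$. The formulas for $B^\perp$ follow. The last two claims hold because $B$ is a direct summand and $x_{E_2}-\alpha\in B^\perp$.
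\end{proof}

\begin{prop}\label{augdec}
We have $\tilde I(M)=(\sum_G\tilde U_G)^\perp$, and the isomorphism \eqref{eqaug} holds.
\end{prop}
\begin{proof}
By \eqref{pair} and $B^{\perp\perp}=B$, the ring $\tilde I(M)$ is the orthogonal complement of the sum of the modules $\psi^G(\ach(M^G)\ot B(M_G)^\perp)$. By Lemma \ref{perp} and \eqref{comm}, the module indexed by $G$ is $\sum_{G'\supseteq G}\tilde U_{G'}$. This proves the first claim. Lemma \ref{orth} now gives
\begin{equation}\label{recaug}
\ach(M)\simeq\tilde I(M)\oplus\bigoplus_{M_G\text{ split}}\ach(M^G)\ot B(M_G)[-1],
\end{equation}
and iteration gives \eqref{eqaug}.
\end{proof}

The nonaugmented ring has one more kind of summand. Suppose that $M$ is mixed and nearly split. Then $M'$ has rank $r-1$, and its two summands have ranks $r_1-1$ and $r_2-1$. It is a loopless quotient of $M$, since each of its flats $F$ is the intersection of the flats $F\cup E_1$ and $F\cup E_2$ of $M$. Let $\rho':\ch(M)\to\ch(M')$ be the quotient map. By duality there is a unique $\delta\in\ch^1(M)$ such that
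\[ \deg_M(\delta a)=\deg_{M'}\rho'(a)\quad\text{for all }a, \]
and $\delta a$ depends only on $\rho'(a)$. Put $D=\delta B(M)$. For all other mixed matroids put $D=0$.

\begin{lemma}\label{delta}
Let $M$ be mixed and nearly split. The pairing pulls back to a unimodular form along the surjection $B(M')[-1]\to D$, $\rho'(c)\mapsto\delta c$. The module $D$ is orthogonal to $B(M)$ and to all $L_F$ and $U_G$.
\end{lemma}
\begin{proof}
Write $\delta=\sum_Sm_Sh_S$, and let $m$ be the sum of the $m_S$ over the sets that are not one-sided. Lemma \ref{split} for $M'$ gives $(\delta c,\delta c')=m\int\rho'(cc')$. To find $m$, note that $r_1,r_2\ge2$ and put
\[ \omega=h_{E_1}^{r_1-2}h_{E_2}^{r_2-2},\qquad\eta=\omega(h_{E_1}+h_{E_2}-\alpha). \]
Let $\rk S\ge2$. By Proposition \ref{basic}(2), $\deg(\omega\alpha h_S)=1$, while $\deg(\omega h_{E_i}h_S)$ is $0$ if $S\subseteq E_i$ and $1$ otherwise. A set $S$ of rank one is one-sided, because $E_1$ is a flat, and it has $h_S=0$. So in all cases $\deg(\eta h_S)$ is $0$ if $S$ is one-sided and $1$ otherwise. Therefore
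\[ m=\deg_M(\eta\delta)=\deg_{M'}\rho'(\eta)=-\textstyle\int\rho'(\omega)=-1, \]
and the form is unimodular.

By \eqref{rhopsi}, $\rho'$ sends each of $B(M)$, $L_F$ and $U_G$ to zero or to the corresponding submodule for $M'$. The map $\deg_{M'}$ vanishes on those submodules, which proves the orthogonality.
\end{proof}

\begin{definition}
For mixed $M$, put
\[
W(M)=D+\sum_{F\text{ lower}}L_F+\sum_{G\text{ upper}}U_G,\qquad K(M)=W(M)^\perp.
\]
For one-sided or split $M$, put $K(M)=B(M)$.
\end{definition}

By Lemmas \ref{orth} and \ref{delta}, $K(M)$ always contains $B(M)$. The modules $L_F$ and $U_G$ can intersect, and need not be orthogonal. To deal with this we use a rank identity. Let $G\subseteq E_1$ be a flat with $M_G$ split. For a flat $F\supseteq G$, put $F_i=F\cap E_i$. Then $\rk F=\rk F_1+\rk(G\cup F_2)-\rk G$, so
\begin{equation}\label{lambda}
\lambda(M^F)=\rk G+\rk F_2-\rk(G\cup F_2).
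\end{equation}
In particular, $\lambda(M^F)$ depends only on $F_2$.

\begin{prop}\label{mixed}
Let $M$ be mixed. Then $\ch(M)=K(M)\oplus W(M)$, and
\begin{equation}\label{rec2}
J(M)\simeq K(M)\oplus D\oplus\bigoplus_{G\text{ upper}}J(M^G)\ot B(M_G)[-1].
\end{equation}
\end{prop}
\begin{proof}
For upper $G$, put $V_G=\psi^G(J(M^G)\ot B(M_G))$. By \eqref{comm}, $U_G\subseteq V_G+\sum_{F\subsetneq G}L_F$. Hence $W(M)=\sum_FL_F+V$, where $V=D+\sum_GV_G$. By Lemmas \ref{orth} and \ref{delta}, this expression for $V$ is an orthogonal direct sum of unimodular submodules.

Let $\pi_F$ and $\pi=1-\sum_F\pi_F$ be the orthogonal projections onto $L_F$ and $J(M)$. We claim that the pairing vanishes identically on $\pi_F(V)$, for each lower $F$. Granting this, $\pi$ preserves the pairing on $V$. Then $W(M)$ is the orthogonal sum of the $L_F$ and the unimodular module $\pi(V)\simeq V$, and both assertions follow.

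Fix $F$. We have $\pi_F(D)=0$, and $\pi_F(V_G)=0$ if $G$ is incomparable with $F$. The case $G=F$ does not occur. If $F\subsetneq G$, then $\varphi^G(L_F)\subseteq L_F(M^G)\ot\ch(M_G)$. This is orthogonal to $J(M^G)\ot B(M_G)$, so again $\pi_F(V_G)=0$.

It remains to consider $G\subsetneq F$. Then $M^G$ is a nonsplit restriction of a split matroid, so it is one-sided. Hence $V_G=x_GB(M)$. Define $p:\ch(M^F)\to B(M^F)$ by $\int p(a)c=\deg(ac)$ for all $c\in B(M^F)$. The form computed in Lemma \ref{orth} shows that $\pi_F=-\psi^F(p\ot1)\varphi^F$. Thus
\begin{equation}\label{proj}
\pi_F(V_G)=\psi^F\bigl(p(x_GB(M^F))\ot B(M_F)\bigr).
\end{equation}
If $M_F$ is split, all these modules lie in $\psi^F(B(M^F)\ot B(M_F))$. The pairing vanishes there, because $\deg$ vanishes on $B(M_F)$.

Otherwise $M_F$ is one-sided, being a minor of $M_G$. We show that $M_G^F$ is then split. Say $G\subseteq E_1$, and suppose that $M_G^F$ is one-sided. Since $F$ meets $E_2$, we get $F\cap E_1=G$. Also $G\ne E_1$, since $M_G$ is split. As $M_F$ is one-sided, this forces $F\supseteq E_2$. Then \eqref{lambda} gives $\lambda(M^F)=\lambda(M)>0$, a contradiction. So $x_GB(M^F)\subseteq U_G(M^F)\subseteq\ker p$, and \eqref{proj} is zero. This proves the claim.
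\end{proof}

\begin{theorem}\label{dec}
The isomorphism \eqref{eqmain} holds with $K$ in place of $I$.
\end{theorem}
\begin{proof}
Apply \eqref{rec1} repeatedly to the last tensor factor. This gives one term
\[ B(N_1)\ot\dots\ot B(N_{j-1})\ot J(N)[1-j],\qquad N=M_{F_{j-1}}, \]
for each flag $\emptyset=F_0\subsetneq\dots\subsetneq F_{j-1}\ne E$ with split steps. If $N$ is one-sided, then $J(N)=K(N)$. If $N$ is split, then $J(N)\simeq K(N)\oplus B(N')[-1]$. These terms account for the admissible flags whose steps are all split, except possibly for a one-sided last step.

If $N$ is mixed, apply \eqref{rec2} repeatedly. Each use of its last sum removes a split step from the top of a mixed minor and leaves a nonsplit minor. We obtain, once each, the flags whose only nonsplit step is $N_j$, and for which $N$ and all the $M_{F_{j-1}}^{F_i}$ with $i>j$ are mixed. This condition is automatic if $N_j$ is mixed. If $N_j$ is one-sided, it says that $j<n$ and $M_{F_{j-1}}^{F_{j+1}}$ is mixed. These are exactly the remaining admissible flags. The step $N_j$ contributes $K(N_j)$, together with $B(N_j')[-1]$ if it is nearly split.
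\end{proof}

\section{Indecomposability and Hilbert series}\label{secind}

Fix a field $\Bbbk$. In Lemma \ref{gen} and in the proof of Theorem \ref{rigid}, all modules are tensored with $\Bbbk$. Let $R_+$ be the ideal generated by the variables, and write $\overline X=X/R_+X$.

\begin{lemma}\label{gen}
If $M$ is mixed and $r\ge2$, then $K(M)$ is generated in degrees less than $(r-1)/2$. For any $M$ with $r\ge1$, the module $\tilde I(M)$ is generated in degrees less than $r/2$.
\end{lemma}
\begin{proof}
We may assume that $M$ is loopless. Let $A$ be $\ch(M)$ or $\ach(M)$. In the ring $\overline A$ we have $h_G^2=0$ for every nonempty flat $G$. This is clear if $G$ is one-sided. Otherwise it is the relation of Proposition \ref{basic}(1) for $G\cap E_1$ and $G\cap E_2$. If $G'=\cl(G\cup S)$ with $S$ one-sided, the relation for $G$ and $S$ then gives $h_Gh_{G'}=0$.

It follows that $\overline A^n$ is spanned by the monomials $h_{G_1}\cdots h_{G_n}$ for flags $\emptyset=G_0\subsetneq\dots\subsetneq G_n$ in which no step is spanned by one of its two parts. Call these flags \emph{essential}. Their steps have rank at least two. A step of rank two has two parts of rank one, so it is split. A step of rank three is split or has two parts of rank two.

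Take $A=\ch(M)$ and $n\ge(r-1)/2$. To each essential flag of length $n$ we assign a summand in Theorem \ref{dec} whose lowest degree is $n$. Since $2n\le\rk G_n\le r\le2n+1$, there are three cases.
\begin{enumerate}
\item $G_n\ne E$. All steps have rank two, and $M_{G_n}$ has rank one. Appending $E$ gives an admissible flag with $n+1$ steps. Take its summand in the first sum.
\item $G_n=E$ and all steps are nearly split. At most one step has rank three, so the flag is admissible. Take its summand in the second sum.
\item $G_n=E$ and some step $N$ is not nearly split. Then $N$ has rank three, its parts have rank two, and they are not both flats. Their closures therefore meet in a flat $P$ of rank one, and $N_P$ is split. Subdivide this step at $P$. Since $N$ is mixed, we get an admissible flag with $n+1$ steps. Take its summand in the first sum.
\end{enumerate}
The step of rank one is last in case (1), and is not last in case (3). So the essential flag can be recovered from the summand. None of these summands is the term $K(M)$ given by the flag $\emptyset\subsetneq E$. Each contributes at least $1$ to $\dim\overline A^n$, and this dimension is at most the number of essential flags. Hence $\overline{K(M)}^{\,n}=0$.

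Now take $A=\ach(M)$ and $n\ge r/2$. An essential flag ends at $E$ and has only split steps of rank two. It indexes a summand $\Bbbk[-n]$ in \eqref{eqaug}, different from the term $\tilde I(M)$. The same count applies.
\end{proof}

\begin{theorem}\label{rigid}
The modules $K(M)$ and $\tilde I(M)$ are rigid.
\end{theorem}
\begin{proof}
If $M$ is not mixed or has rank one, then $K(M)$ is cyclic. So let $M$ be mixed of rank $r\ge2$, and use induction on $r$. Let $S$ be one-sided of rank at least two, say $S\subseteq E_1$, and put $T=T_SM$. By Lemma \ref{type}, $T$ is mixed. We first show that
\begin{equation}\label{lift}
W(T)\subseteq\rho(W(M)).
\end{equation}
By Lemma \ref{type}, lower and upper flats of $T$ are lower and upper flats of $M$, respectively. Their submodules lift by \eqref{rhopsi}. Suppose that $T$ is nearly split. Then $E_1$ and $E_2$ are flats of $M$, and $S\not\subseteq\cl E_2$. Hence $\lambda(M)=\lambda(T)=1$, so $M$ is nearly split, and $T'=T_S(M')$. For a polynomial $a$ in the classes $h$, equation \eqref{trunc} gives
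\[ \deg_T(\rho(\delta_M)a)=\deg_M(h_S\delta_Ma)=\deg_{M'}(h_Sa)=\deg_{T'}(a). \]
So $\rho(\delta_M)=\delta_T$, which completes the proof of \eqref{lift}.

By \eqref{trunc} we have $(\rho a,\rho c)=(h_Sa,c)$. Duality then gives $\ker\rho=\ker h_S$. Since $h_S$ preserves $K(M)$, the submodules $\rho(K(M))$ and $\rho(W(M))$ are orthogonal. They span $\ch(T)$, so their sum is direct. By \eqref{lift}, $\rho(K(M))$ lies in $K(T)$. It is thus a direct summand of $K(T)$, and it contains $1$. By induction $K(T)$ is indecomposable, so
\[ K(M)/(K(M)\cap\ker h_S)\simeq K(T). \]

Let $f$ be a homogeneous endomorphism of $K(M)$ of degree at most $0$. After subtracting a scalar, we may assume $f(1)=0$. It induces an endomorphism of $K(T)$ that kills $1$, and this is zero by induction. Hence $h_Sf=0$. This holds for every one-sided $S$, since $h_S=0$ when $\rk S=1$.

So $f$ takes values in the submodule of $K(M)$ annihilated by $R_+$. The pairing on $K(M)$ is perfect, so the degree $d$ part of that submodule is dual to $\overline{K(M)}^{\,r-1-d}$. By Lemma \ref{gen}, it vanishes for $d\le(r-1)/2$. Thus $f$ is zero in all degrees at most $(r-1)/2$. These degrees generate $K(M)$, so $f=0$.

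For $\tilde I(M)$, start the induction at rank zero, where the ring is $\Bbbk$. Use all one-sided sets $S$ of positive rank, since the others have $h_S=0$. By Proposition \ref{augdec} we can replace $W$ by $\sum_G\tilde U_G$. The inclusion \eqref{lift} follows from \eqref{rhopsi} and the first assertion of Lemma \ref{type}. The rest of the proof is unchanged, with $r$ in place of $r-1$.
\end{proof}

It remains to identify $K(M)$. We return to integer coefficients.

\begin{prop}\label{ring}
For every $M$ we have $K(M)=I(M)$. If $\lambda(M)\le1$, then $\iota$ is injective.
\end{prop}
\begin{proof}
The case $\lambda(M)=0$ follows from the definitions and Lemma \ref{split}. If $\lambda(M)=1$, then $\deg(h_{E_1}^{r_1-1}h_{E_2}^{r_2-1})=1$, so $\iota$ preserves the pairing. Thus $\iota$ is injective and $B(M)$ is a direct summand of $K(M)$. They are equal by Theorem \ref{rigid}.

Let $\lambda(M)\ge2$, so that $D=0$, and put $W=W(M)$. By \eqref{pair} and $B^{\perp\perp}=B$, the ring $I(M)$ is the orthogonal complement of the sum of the modules
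\[
\hat L_F=\psi^F\bigl(B(M^F)^\perp\ot\ch(M_F)\bigr),\qquad\hat U_G=\psi^G\bigl(\ch(M^G)\ot B(M_G)^\perp\bigr),
\]
for $F$ lower and $G$ upper. They contain $L_F$ and $U_G$, so it suffices to show that they lie in $W$. By Lemma \ref{perp} and \eqref{comm},
\[ \hat L_F=\sum_{F'\subseteq F}L_{F'},\qquad\hat U_G=\sum_{G'\supseteq G}U_{G'}. \]
So $\hat L_F\subseteq W$. If $M^G$ is mixed, then every $G'$ in the second sum is upper, so $\hat U_G\subseteq W$.

We are left with a one-sided upper flat, say $G\subseteq E_1$. Put $N=M_G$ and
\[ X=\{c\in\ch(N):\psi^G(1\ot c)\in W\}. \]
This is a $B(N)$-submodule containing $B(N)$. Since $\ch(M^G)=B(M^G)$, it suffices to show that $B(N)^\perp\subseteq X$. By Lemma \ref{perp}, this reduces to $L_F(N)\subseteq X$ for each lower flat $F$ of $N$.

Write flats of $N$ as $F=F_1\cup F_2$ with $F_i\subseteq E_i$. Call $F$ \emph{linked} if $M^{G\cup F}$ is mixed. By \eqref{lambda} this depends only on $F_2$. We record three facts.
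\begin{itemize}
\item[(a)] If $F$ is lower in $N$ and not linked, then $L_F(N)\subseteq X$. Indeed, $M^{G\cup F}$ is split and $U_G(M^{G\cup F})\subseteq B(M^{G\cup F})^\perp$. So $\psi^G(1\ot L_F(N))\subseteq\hat L_{G\cup F}$.
\item[(b)] If $F$ is linked and $N_F$ is split, then $\psi^F(\ch(N^F)\ot B(N_F)^\perp)\subseteq X$, because $\hat U_{G\cup F}\subseteq W$. In particular $x_F\in X$.
\item[(c)] If $F_1$ is a flat of $N$ with $\emptyset\ne F_1\subsetneq E_1\setminus G$, then $x_{F_1\cup E_2}\in X$. Indeed, $\sum_Qx_{F_1\cup Q}\in B(N)$, where $Q$ ranges over the flats of $N^{E_2}$. The term with $Q=\emptyset$ lies in $X$, because $G\cup F_1$ is upper in $M$. The terms with $\emptyset\ne Q\ne E_2$ lie in $X$ by (a) or (b).
\end{itemize}
By (a), we may assume that the lower flat $F$ is linked. Suppose first that $N_F$ is one-sided, so that $L_F(N)=x_FB(N)$. If $F_2=E_2$, apply (c). If $F_1=E_1\setminus G$, use the element
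\[ \xi=\sum_Px_{P\cup F_2}\in B(N), \]
where $P$ ranges over the flats of $N^{E_1\setminus G}$. All its terms other than $x_F$ lie in $X$ by (b), so $x_F\in X$.

Suppose finally that $N_F$ is split. Put $Z=F_1\cup E_2$, and define $\xi$ by the same formula. By (b) and the last formula of Lemma \ref{perp} for $N_F$, we have $L_F(N)\subseteq X+x_Fx_ZB(N)$. By (c), $X$ contains
\[ \xi x_Z=\sum_{P\subseteq F_1}x_{P\cup F_2}\,x_Z. \]
For $P\subsetneq F_1$, the flat $Y=P\cup F_2$ is linked, and both $N_Y$ and $N_Y^Z$ are split. So $x_{Z\setminus Y}\in B(N_Y)^\perp$, and (b) gives $x_Yx_Z\in X$. The remaining term $x_Fx_Z$ therefore lies in $X$ as well.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main} and \ref{mainaug}]
The isomorphisms follow from Theorem \ref{dec} and Propositions \ref{ring} and \ref{augdec}. Every tensor factor is rigid, by Theorem \ref{rigid} or because it is cyclic. So every summand is rigid, and hence indecomposable over every field.
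\end{proof}

\begin{remark}
If $M$ is split, then $\tilde\iota$ preserves the pairing by Proposition \ref{basic}(2). Its image is then a direct summand of $\tilde I(M)$, so it equals $\tilde I(M)$. Thus \eqref{recaug} specializes to \cite[Theorem 1.7]{Pie}.
\end{remark}

\begin{proof}[Proof of Corollary \ref{hilb}]
The formulas follow from \eqref{rec1}, \eqref{rec2} and \eqref{recaug}. Over $\mathbb R$, the rings $\ch(M)$ and $\ach(M)$ satisfy the K\"ahler package \cite{AHK,ssd}, and the $h_S$ are nef \cite{BES,EL}. We apply \cite[Theorems 1.3--1.5]{AHL}, which concern an indecomposable summand over a subalgebra $C$ generated by nef classes. Such a summand has an invariant symmetric form pairing complementary degrees, unique up to a scalar. With a suitable sign, this form satisfies hard Lefschetz and the Hodge--Riemann relations for every class interior to the cone of nef classes in $C^1$.

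By uniqueness, the form on $I(M)$ or $\tilde I(M)$ is the Poincar\'e pairing. For the Lefschetz class take any $\ell=\sum_Sc_Sh_S$, summed over all one-sided $S$ with $c_S>0$. The sign is positive, since the top power of $\ell$ has nonnegative degree by Proposition \ref{basic}(2).
\end{proof}

\begin{proof}[Proof of Corollary \ref{subsets}]
Replace each element of $S_1\cap S_2$ by a parallel pair, with one copy in each set. This changes neither the rings nor the action, so we may assume that the sets are disjoint. We use induction on $|E|$, now allowing empty sets. The case $|E|=1$ is trivial, and the case $S_1\cup S_2=E$ is Theorem \ref{main}.

Otherwise pick $e\notin S_1\cup S_2$, and apply Theorem \ref{main} to the partition $(E\setminus e,\{e\})$. Every minor has $\lambda\le1$ for this partition. By Proposition \ref{ring}, each summand is a shifted tensor product of Chow rings of smaller matroids. The ring generated by the $t_S$ with $S\subseteq S_1$ or $S\subseteq S_2$ surjects onto the tensor product of the corresponding rings for the factors. Apply the induction hypothesis to each factor, and recall that tensor products of rigid modules are rigid.
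\end{proof}

\begin{proof}[Proof of Corollary \ref{many}]
Let $k=2$. Intersecting with $E_1$ and $E_2$ identifies admissible flags with pairs of flags in $M_1,M_2$ having $a$ and $c$ steps, where $|a-c|\le1$. The module attached to a pair is the tensor product of the Chow rings of all its steps. In \eqref{eqmain} it occurs with shifts $a-1$ and $a$ if $a=c$, and with shift $\min(a,c)$ otherwise. These are the descent numbers of the alternating words with $a$ ones and $c$ twos.

For $k>2$, apply this case to the partition $(E_1\cup\dots\cup E_{k-1},E_k)$. Then apply induction to each step contained in the first part. Each flag in the statement arises once, by cutting its word at the letters $k$. A descent of the word either lies inside one of the resulting blocks, or is a letter $k$ followed by a block. The latter are the descents of the two-letter word, so the shifts add up to $\operatorname{des}(w)$.
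\end{proof}

\begin{proof}[Proof of Proposition \ref{three}]
Start with $U_{3,4}$ on $\{a_1,a_2,a_3,e\}$, and replace $e$ by three parallel elements $e_1,e_2,e_3$. Put $E_i=\{a_i,e_i\}$ and $A=\ch(M)\ot\Bbbk$. The acting ring is generated by the classes $h_i=h_{E_i}$. They belong to the standard monomial basis \cite[Theorem 1.2]{Lar}, so they span a three-dimensional space $V\subseteq A^1$. We have $\deg(h_i^2)=0$ and $\deg(h_ih_j)=1$ for $i\ne j$.

In any graded decomposition, the summand containing $1$ contains $A^0$, $V$ and $A^2$. The other summands therefore add up to a subspace $Y\subseteq V^\perp\subseteq A^1$ with $Y\cap V=0$. Conversely, every such $Y$ splits off. So the indecomposable summand containing $1$ has dimension $3+\dim(V\cap V^\perp)$ in degree one. The Gram matrix of the $h_i$ has rank three over $\mathbb Q$ and rank two over $\mathbb F_2$. This dimension is thus $3$ over $\mathbb Q$ and $4$ over $\mathbb F_2$, and no integral summand can give both.
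\end{proof}

\end{document}
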